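\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Solitary waves in Abelian gauge theories\\ by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benci and Fortunato proved that an Abelian gauge theory with a nonnegative
lower order term $W$ has solitary waves when the coupling constant is small.
We give a short proof of their theorem. At any fixed nonzero frequency below
the mass, the reduced action is coercive on radial functions, as one sees by
testing it with the potential of a conducting ball. A solitary wave is then
found as an unconstrained minimizer, using weak convergence only.
\end{abstract}

\tableofcontents

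\section{Introduction}

A solution of a field equation is called a solitary wave when its energy stays
concentrated as it moves. This paper deals with the existence of such waves
for a charged scalar field interacting with its own electromagnetic field.

For a lower order term of the form $W(s)=\frac12s^2-\frac1p|s|^p$ the problem
was studied in \cite{BF02} and \cite{DM}. In \cite{BF08} Benci and Fortunato
turned to the case
\[
W\geq0,
\]
in which the energy density is nonnegative. Our purpose is to prove their
existence theorem in a simpler way.

\subsection{Abelian gauge theories}

Let $\psi$ be a complex field on $\mathbb{R}\times\mathbb{R}^3$, let
$(\varphi,\mathbf{A})$ be the electromagnetic potentials and let $q>0$ be the
coupling constant. The Lagrangian density is
\begin{align*}
\mathcal{L}={}&\tfrac12|(\partial_t+iq\varphi)\psi|^2
-\tfrac12|(\nabla-iq\mathbf{A})\psi|^2-W(|\psi|)\\
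&+\tfrac12|\partial_t\mathbf{A}+\nabla\varphi|^2
-\tfrac12|\nabla\times\mathbf{A}|^2 .
\end{align*}
For standing waves
\begin{equation}\label{ansatz}
\psi=u(x)e^{-i\omega t},\quad u\geq0,\qquad
\varphi=\omega\Phi(x),\qquad\mathbf{A}=0,
\end{equation}
with $\omega\neq0$, the field equations reduce to
\begin{align}
-\Delta u-\omega^2(1-q\Phi)^2u+W'(u)&=0,\label{matter}\\
-\Delta\Phi+q^2u^2\Phi&=qu^2.\label{gauss}
\end{align}
We look for weak solutions with
\[
u\in H^1=H^1(\mathbb{R}^3),\qquad
\Phi\in D=\{h\in L^6(\mathbb{R}^3):\nabla h\in L^2\}.
\]
The space $D$ is the completion of $C_0^\infty(\mathbb{R}^3)$ in the norm
$\|\nabla h\|_{L^2}$. For such solutions the wave (\ref{ansatz}) has finite
energy, and its Lorentz transforms are travelling solitary waves.

\subsection{Solitary waves for nonnegative potentials}

In \cite{BF08} the function $W$ is of class $C^2$ and satisfies:
\begin{itemize}
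\item[$W_1)$] $W\geq0$ and $W(0)=W'(0)=0$;
\item[$W_2)$] $W''(0)=m_0^2$, with $m_0>0$;
\item[$W_3)$] $W(s)\leq\frac12m_1^2s^2+c$ for all $s$, where $0<m_1<m_0$ and
$c>0$;
\item[$W_4)$] $0\leq\frac12W'(s)s\leq W(s)$ for all $s$;
\item[$W_5)$] $|W''(s)|\leq c_1|s|^p+c_2$ for all $s$, where $c_1,c_2>0$ and
$p<4$.
\end{itemize}

\begin{theorem}[Benci and Fortunato]\label{BF}
Under $W_1),\dots,W_5)$ there is $q_*>0$ with the following property. For
every $q\in(0,q_*)$ there is a frequency $\omega$, with $0<\omega^2<m_0^2$,
for which (\ref{matter}), (\ref{gauss}) have a solution
$(u,\Phi)\in H^1\times D$ with $u\geq0$, $u\neq0$ and $\Phi\neq0$.
\end{theorem}

The original proof minimizes $J(u)=\int(\frac12|\nabla u|^2+W(u))\,dx$ on a
manifold defined by a nonlocal constraint. It selects a minimizing
Palais--Smale sequence, keeps the Lagrange multipliers below $m_0^2$ by means
of $W_4)$, proves that the sequence is Cauchy in $H^1$, and excludes
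$\omega=0$ by the Derrick--Pohozaev identity.

Several other treatments are known. Mugnai \cite{Mu} allowed superquadratic
potentials. In \cite{BF09} the energy is minimized at fixed charge, through a
Palais--Smale condition which holds below a certain level. In \cite{BF11}
stable waves are obtained from a penalized energy/charge ratio, through
compactness up to translations. Jeong and Seok \cite{JS} find solutions of
prescribed frequency for small $q$ by perturbing the mountain pass solutions
of the uncoupled equation; see also \cite{Az}. The work closest to ours in
strategy is that of Han and Su \cite{HS}. They treat a sixth order potential
by a constrained minimization of the indefinite action, and they exclude the
zero solution by an estimate of the action.

We also minimize the action. We fix $\omega\in(0,m_0)$ and show that, for a
general $W\geq0$, the reduced action $I_\omega$ (defined in (\ref{I}) below)
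satisfies
\begin{equation}\label{key}
I_\omega(u)\geq\varepsilon J(u)-C\sqrt{J(u)}\qquad
\text{for all radial }u\in H^1,
\end{equation}
with $\varepsilon>0$. The reason is that a radial function which is not small
at radius $R$ has $J(u)$ at least of order $R^2$, while the whole ball of
radius $R$ can lower the action only by a multiple of its capacity $4\pi R$.
Given (\ref{key}), the direct method applies. We need no constraint manifold,
multiplier, Palais--Smale sequence, strong convergence in $H^1$ or Pohozaev
identity, and no result on the uncoupled equation. The tools are the Riesz
representation theorem, the Sobolev inequality, the Rellich theorem on a ball
and Fatou's lemma.

Estimate (\ref{key}) has two antecedents. Ruiz \cite{Ru} found that
electrostatic repulsion can make the Schr\"odinger--Poisson functional bounded
below on radial functions. The physical picture in which the charge moves to
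the surface of the wave, as in a conductor, goes back to Coleman \cite{Co}.

\section{Existence of solitary waves}

\subsection{Statement of the main theorem}

The argument does not use $W_4)$, and it allows the frequency to be
prescribed. Extensions of this kind are already known (see \cite{BF09},
\cite{JS}); we include them because they require no additional work.

\begin{theorem}[Main theorem]\label{main}
Let $W\in C^2$ satisfy $W_1)$, $W_2)$, $W_5)$, and let $\omega_0\in(0,m_0)$ be
such that
\begin{equation}\label{s0}
W(s_0)<\tfrac12\omega_0^2s_0^2\qquad\text{for some }s_0>0.
\end{equation}
Then there is $q_*>0$ such that, for all $q\in(0,q_*)$ and all
$\omega\in[\omega_0,m_0)$, equations (\ref{matter}), (\ref{gauss}) have a
radial solution $(u,\Phi)\in H^1\times D$ with $u\geq0$, $u\neq0$ and
$\Phi\neq0$.
\end{theorem}

If $W_3)$ holds, every $\omega_0\in(m_1,m_0)$ satisfies (\ref{s0}) with $s_0$
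large. Hence Theorem \ref{main} contains Theorem \ref{BF}.

\subsection{The variational framework}

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb{R}^3)$, $H^1_r$ for the
space of radial functions in $H^1$, and $B_R$ for the ball $\{|x|<R\}$. We fix
$S$ such that $\|h\|_6\leq S\|\nabla h\|_2$ on $D$.

Since the solution will be nonnegative, we may replace $W(s)$ by $W(|s|)$ and
so assume that $W$ is even. By $W_1)$ and $W_5)$ we have
$|W'(s)|\leq C(|s|+|s|^5)$. Therefore
\[
J(u)=\int\Big(\tfrac12|\nabla u|^2+W(u)\Big)dx
\]
is of class $C^1$ on $H^1$. For $(u,\Phi)\in H^1\times D$ put
\begin{align*}
\mathcal{A}(u,\Phi)&=\frac12\int\Big(|\nabla\Phi|^2+u^2(1-q\Phi)^2\Big)dx,\\
F_\omega(u,\Phi)&=J(u)-\omega^2\mathcal{A}(u,\Phi).
\end{align*}
The weak forms of (\ref{matter}) and (\ref{gauss}) are
$\partial_uF_\omega=0$ and $\partial_\Phi\mathcal{A}=0$.

The next lemma eliminates $\Phi$. Part (a) is the usual reduction
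(\cite{BF02}, \cite{DM}). Part (b) spares us the study of the regularity of
the map $u\mapsto\Phi_u$.

\begin{lemma}\label{reduction}
(a) For each $u\in H^1$ the functional $\mathcal{A}(u,\cdot)$ has a unique
minimizer $\Phi_u\in D$. It solves (\ref{gauss}), it satisfies
$0\leq q\Phi_u\leq1$, and it is radial if $u$ is radial.

(b) For all $u,v\in H^1$,
\[
\mathcal{A}(v,\Phi_v)\geq\mathcal{A}(v,\Phi_u)
-\tfrac12q^2S^2\|v^2-u^2\|_{6/5}^2 .
\]
\end{lemma}

\begin{proof}
(a) We have
\[
\mathcal{A}(u,\Phi)=\frac12\int\big(|\nabla\Phi|^2+q^2u^2\Phi^2\big)dx
-q\int u^2\Phi\,dx+\frac12\int u^2dx .
\]
Since $u^2\in L^{3/2}\cap L^{6/5}$, the first integral is the square of an
equivalent Hilbert norm on $D$, and the second is a bounded linear form. By
the Riesz theorem there is a unique minimizer, characterized by
\begin{equation}\label{weak}
\int\nabla\Phi_u\cdot\nabla h\,dx=q\int u^2(1-q\Phi_u)h\,dx
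\qquad\text{for all }h\in D.
\end{equation}
This is (\ref{gauss}). Truncating $\Phi$ to the interval $[0,1/q]$ does not
increase $\mathcal{A}(u,\Phi)$. Neither does rotating $\Phi$, if $u$ is
radial. The other two assertions thus follow from uniqueness.

(b) Let $h=\Phi_v-\Phi_u$. Expanding the squares and using (\ref{weak}), then
$|1-q\Phi_u|\leq1$ and the H\"older and Sobolev inequalities, we find
\begin{align*}
&\mathcal{A}(v,\Phi_u+h)-\mathcal{A}(v,\Phi_u)\\
&\qquad=\frac12\int\big(|\nabla h|^2+q^2v^2h^2\big)dx
-q\int(v^2-u^2)(1-q\Phi_u)h\,dx\\
&\qquad\geq\tfrac12\|\nabla h\|_2^2-qS\|v^2-u^2\|_{6/5}\|\nabla h\|_2
\geq-\tfrac12q^2S^2\|v^2-u^2\|_{6/5}^2,
\end{align*}
as claimed.
\end{proof}

The reduced action is
\begin{equation}\label{I}
I_\omega(u)=F_\omega(u,\Phi_u)=\max_{\Phi\in D}F_\omega(u,\Phi).
\end{equation}
Every choice of $\Phi$ gives a lower bound for $I_\omega$, and Lemma
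\ref{reduction}(b) gives the upper bound
\begin{equation}\label{upper}
I_\omega(v)\leq F_\omega(v,\Phi_u)
+\tfrac12\omega^2q^2S^2\|v^2-u^2\|_{6/5}^2 .
\end{equation}

\begin{lemma}\label{euler}
If $u$ minimizes $I_\omega$ on $H^1_r$, then $(u,\Phi_u)$ solves
(\ref{matter}), (\ref{gauss}).
\end{lemma}

\begin{proof}
Let $g\in H^1$ be the gradient at $u$ of the $C^1$ functional
$F_\omega(\cdot,\Phi_u)$, where $\Phi_u$ is held fixed. We must show that
$g=0$. This functional and the point $u$ are invariant under rotations, so $g$
is radial (this is the symmetric criticality argument of \cite{Pa}). Since
$u,g\in L^{12/5}$, we have $\|(u-tg)^2-u^2\|_{6/5}=O(t)$ as $t\to0^+$. By
minimality and (\ref{upper}),
\begin{align*}
I_\omega(u)\leq I_\omega(u-tg)&\leq F_\omega(u-tg,\Phi_u)+O(t^2)\\
&=I_\omega(u)-t\|g\|_{H^1}^2+o(t).
\end{align*}
Hence $g=0$.
\end{proof}

It remains to prove the following proposition, and to check that the minimizer
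is not zero when $q$ is small.

\begin{proposition}\label{min}
For every $q>0$ and every $\omega\in(0,m_0)$, the functional $I_\omega$ has a
nonnegative minimizer on $H^1_r$.
\end{proposition}

\subsection{Preliminary lemmas}

Let $\omega\in(0,m_0)$. Since $W(s)/s^2\to m_0^2/2$ as $s\to0$, we can choose
$\varepsilon\in(0,1)$ and $\delta>0$ such that
\begin{equation}\label{small}
\tfrac12\omega^2s^2\leq(1-\varepsilon)W(s)\qquad\text{for }|s|\leq\delta .
\end{equation}
The first lemma is a variant of the radial lemma of Strauss \cite{St}, proved
with the device of Modica and Mortola \cite{MM}.

\begin{lemma}\label{radius}
There is $a>0$ such that every $u\in H^1_r$ satisfies
\[
|u(x)|\leq\delta\qquad\text{for }|x|>a\sqrt{J(u)} .
\]
\end{lemma}

\begin{proof}
The function $G(s)=\int_0^s\sqrt{2W(\tau)}\,d\tau$ is $C^1$, odd and
nondecreasing, and $G(\delta)>0$ by (\ref{small}). The profile $u(r)$ is
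locally absolutely continuous on $(0,\infty)$. Since $u\in L^2$, it tends to
zero along some sequence $r_k\to\infty$. So, if $|u(r)|>\delta$,
\begin{align*}
G(\delta)\leq|G(u(r))|&\leq\int_r^\infty\sqrt{2W(u)}\,|u'|\,d\rho\\
&\leq\int_r^\infty\Big(\tfrac12|u'|^2+W(u)\Big)\frac{\rho^2}{r^2}\,d\rho
\leq\frac{J(u)}{4\pi r^2}.
\end{align*}
We take $a=(4\pi G(\delta))^{-1/2}$.
\end{proof}

We can now prove (\ref{key}).

\begin{lemma}\label{coercive}
For every $u\in H^1_r$,
\[
I_\omega(u)\geq\varepsilon J(u)-\frac{2\pi a\omega^2}{q^2}\sqrt{J(u)} .
\]
\end{lemma}

\begin{proof}
Let $R=a\sqrt{J(u)}$ and consider the potential of the conducting ball $B_R$:
\[
\Psi(x)=\frac1q\min\Big\{1,\frac{R}{|x|}\Big\}\in D,\qquad
\int|\nabla\Psi|^2dx=\frac{4\pi R}{q^2}.
\]
The factor $1-q\Psi$ vanishes on $B_R$ and lies in $[0,1]$ elsewhere. By Lemma
\ref{radius}, (\ref{small}) and $W\geq0$,
\[
\omega^2\mathcal{A}(u,\Psi)
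\leq\frac{2\pi\omega^2R}{q^2}+\frac{\omega^2}{2}\int_{|x|>R}u^2dx
\leq\frac{2\pi\omega^2R}{q^2}+(1-\varepsilon)J(u).
\]
The claim follows, because
$I_\omega(u)\geq J(u)-\omega^2\mathcal{A}(u,\Psi)$ by (\ref{I}).
\end{proof}

The smallness of $q$ is used only in the last lemma. The test function is that
of Berestycki and Lions \cite{BL}.

\begin{lemma}\label{negative}
Assume (\ref{s0}). There are $w\in H^1_r$ and $q_*>0$ such that
$I_\omega(w)<0$ whenever $0<q<q_*$ and $\omega\geq\omega_0$.
\end{lemma}

\begin{proof}
Let $w$ be equal to $s_0$ on $B_L$, to $s_0(L+1-|x|)$ on
$B_{L+1}\setminus B_L$, and to zero elsewhere. As $L\to\infty$,
\[
F_{\omega_0}(w,0)=J(w)-\frac{\omega_0^2}{2}\|w\|_2^2
=\frac{4\pi}{3}L^3\Big(W(s_0)-\tfrac12\omega_0^2s_0^2\Big)+O(L^2).
\]
This number does not depend on $q$, and we fix $L$ so that it is negative.
Since $\mathcal{A}\geq0$, we have $I_\omega\leq I_{\omega_0}$. Applying
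(\ref{upper}) with $u=0$, for which $\Phi_u=0$, we obtain
\[
I_\omega(w)\leq I_{\omega_0}(w)\leq F_{\omega_0}(w,0)
+\tfrac12\omega_0^2q^2S^2\|w^2\|_{6/5}^2 .
\]
The right hand side is negative for small $q$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Proposition \ref{min}]
By Lemma \ref{coercive}, $I_\omega$ is bounded below on $H^1_r$ and $J$ is
bounded along a minimizing sequence $\{u_n\}$. As $I_\omega(|u|)=I_\omega(u)$,
we may take $u_n\geq0$. Since $W\geq0$, both $\|\nabla u_n\|_2$ and
$\int W(u_n)\,dx$ are bounded. By (\ref{small}),
\[
s^2\leq2\omega^{-2}W(s)+\delta^{-4}s^6\qquad\text{for all }s,
\]
so the Sobolev inequality shows that $\{u_n\}$ is bounded in $H^1$. Lemma
\ref{radius} gives a radius $R$, independent of $n$, such that
$u_n\leq\delta$ for $|x|>R$. By the Rellich theorem, a subsequence converges
to some $u\in H^1_r$, $u\geq0$, weakly in $H^1$, strongly in $L^2(B_R)$ and
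almost everywhere in $\mathbb{R}^3$.

We test each $u_n$ with the potential $\Phi_u$ of the limit. Put
$V=\frac12\omega^2(1-q\Phi_u)^2$, so that $0\leq V\leq\frac12\omega^2$. Then
\begin{align*}
F_\omega(u_n,\Phi_u)={}&\frac12\int|\nabla u_n|^2dx
+\int\Big(W(u_n)-\mathbf{1}_{\{|x|>R\}}Vu_n^2\Big)dx\\
&-\int_{B_R}Vu_n^2\,dx-\frac{\omega^2}{2}\int|\nabla\Phi_u|^2dx .
\end{align*}
The first term is weakly lower semicontinuous. The second has a nonnegative
integrand by (\ref{small}), so Fatou's lemma applies to it. The third
converges, and the fourth does not depend on $n$. Hence, by (\ref{I}),
\[
I_\omega(u)=F_\omega(u,\Phi_u)\leq\liminf_{n\to\infty}F_\omega(u_n,\Phi_u)
\leq\lim_{n\to\infty}I_\omega(u_n)=\inf_{H^1_r}I_\omega ,
\]
and $u$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $q_*$ from Lemma \ref{negative}, and let $0<q<q_*$ and
$\omega_0\leq\omega<m_0$. Let $u\geq0$ be the minimizer given by Proposition
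\ref{min}. By Lemma \ref{euler} the radial pair $(u,\Phi_u)$ solves
(\ref{matter}), (\ref{gauss}). By Lemma \ref{negative},
$I_\omega(u)<0=I_\omega(0)$, so $u\neq0$. Equation (\ref{gauss}) then gives
$\Phi_u\neq0$.
\end{proof}

\end{document}
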